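\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}_0(\Omega)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dO}{d_\Omega}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Fractional Hardy inequalities and isoperimetry]{Fractional Hardy inequalities in metric measure spaces depend only on the product of the exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10 (30L15; 31E05; 35A23; 46E35)}
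\keywords{Fractional Hardy inequality, self-improvement, metric measure space, Cheeger inequality, Triebel--Lizorkin spaces.}

\begin{abstract}
We prove that, for any open subset of a doubling metric measure space, the validity of a $(\theta,p)$-fractional Hardy inequality, with $0<\theta<1$ and $0<p<\infty$, depends only on the product $\theta p$, and that the admissible products form an open set. This strengthens the self-improvement theorem of Eriksson-Bique and Kline, removes its boundedness and completeness assumptions, and gives the optimal dependence of the improvement on the Hardy constant. The main tool is an equivalent isoperimetric inequality for a kernel truncated at Whitney scales. The results extend to regional and Triebel--Lizorkin energies. In $\R^n$, the fractional inequality with $\theta p>1$ turns out to be equivalent to the classical Hardy inequality with exponent $\theta p$, and we determine exactly which sets of exponents can occur. An example shows that self-improvement can fail without doubling.
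\end{abstract}

\maketitle

\section{Introduction}

\noindent Our main theorem describes how the validity of a fractional Hardy inequality depends on its two exponents: only their product matters, and the condition on the product is open. The proof reduces the inequality to an isoperimetric inequality with a single parameter. The same reduction applies to several other energies, and Euclidean examples show that the description cannot be improved.

\subsection{Fractional Hardy inequalities}

Let $(Z,d,\nu)$ be a doubling metric measure space with doubling constant $C_\nu$, and let $\Omega\subset Z$ be open with $\varnothing\ne\Omega\ne Z$. We write $\dO(x)=d(x,Z\setminus\Omega)$ and $V(x,r)=\nu(B(x,r))$. A Borel set is \emph{admissible} if it is bounded and has positive distance from $Z\setminus\Omega$. We denote by $\Lip_0(\Omega)$ the Lipschitz functions on $Z$ that vanish outside an admissible set. If $Z$ is complete, these are the Lipschitz functions with compact support in $\Omega$.

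Let $Y\in\{Z,\Omega\}$, $0<\theta<1$ and $0<p<\infty$. We say that $\Omega$ satisfies a \emph{$(\theta,p)$-Hardy inequality in $Y$} if there is $C_0\ge1$ such that
\begin{equation}\label{eq:hardy}
\int_\Omega\frac{|u|^p}{\dO^{\theta p}}\,d\nu\le C_0\int_Y\int_Y\frac{|u(x)-u(y)|^p}{d(x,y)^{\theta p}\,V(x,d(x,y))}\,d\nu(y)\,d\nu(x)
\end{equation}
for all $u\in\Lip_0(\Omega)$. The integrand is taken to be zero on the diagonal. The inequality is called \emph{global} if $Y=Z$ and \emph{regional} if $Y=\Omega$. For background, see \cite{Dyda,DV,ILTV,IMV}, and see \cite{CFXYYZ} for a recent variant with a capacitary distance.

Koskela and Zhong \cite{KZ} showed that the classical $p$-Hardy inequality is stable under small changes of $p$, and Lehrb\"ack \cite{L,L2} treated distance weights. The fractional analog is due to Eriksson-Bique and Kline \cite{EK}. They assume that $Z$ is complete, $\Omega$ is bounded and $p_0>1$, and use hyperbolic fillings to show that a global $(\theta_0,p_0)$-Hardy inequality persists for $(\theta,p)$ in a small square centered at $(\theta_0,p_0)$. We prove the following.

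\begin{thm}\label{thm:main}
Let $(Z,d,\nu)$ be a doubling metric measure space, let $\Omega\subsetneq Z$ be a non-empty open set, and let $Y\in\{Z,\Omega\}$. There is an open set $H_Y(\Omega)\subset(0,\infty)$ such that, for all $0<\theta<1$ and $0<p<\infty$,
\[
\Omega\text{ satisfies a $(\theta,p)$-Hardy inequality in $Y$}\quad\Longleftrightarrow\quad\theta p\in H_Y(\Omega).
\]
Moreover, a $(\theta_0,p_0)$-Hardy inequality in $Y$ with constant $C_0$ implies a $(\theta,p)$-Hardy inequality in $Y$ whenever
\begin{equation}\label{eq:radius}
|\theta p-\theta_0p_0|\le c\,C_0^{-1/\max\{1,p_0\}}.
\end{equation}
Here $c>0$ depends only on $\theta_0$, $p_0$ and $C_\nu$, and the new Hardy constant depends only on these, $p$ and $C_0$.
\end{thm}

Thus the square in \cite{EK} is replaced by a band around the entire hyperbola $\theta p=\theta_0p_0$. The theorem also covers unbounded sets, incomplete spaces, exponents $p\le1$, and the regional inequality.

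Results of this kind were known for stronger, pointwise conditions. In $\R^n$, uniform fatness is self-improving and depends only on the product of the exponents, see Lewis \cite{Lewis} and \cite[Section~3]{ILTV}. For capacity density conditions and pointwise Hardy inequalities in geodesic spaces, see \cite{LMV,IMV}. Those conditions are not necessary for \eqref{eq:hardy}, as the punctured ball shows \cite[Section~7]{EK}.

\subsection{Equivalence with an isoperimetric inequality}

For $s>0$ and $x,y\in Z$, set
\[
\rho=\rho(x,y)=\max\{d(x,y),\dO(x),\dO(y)\},\qquad K_s(x,y)=\frac{1}{\rho^s\,(V(x,\rho)+V(y,\rho))},
\]
with $K_s=0$ where $\rho=0$. This is a symmetric version of the kernel in \eqref{eq:hardy}, with its singularity cut off at Whitney scales. For an admissible set $A$, let
\[
m_s(A)=\int_A\dO^{-s}\,d\nu,\qquad P_s^Y(A)=\int_A\int_{Y\setminus A}K_s(x,y)\,d\nu(y)\,d\nu(x).
\]
The set in Theorem~\ref{thm:main} is
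\begin{equation}\label{eq:H}
H_Y(\Omega)=\{s>0:h_Y(s)>0\},\qquad h_Y(s)=\inf_A\frac{P_s^Y(A)}{m_s(A)},
\end{equation}
where the infimum is over admissible sets of positive measure.

After the cut-off, $K_s(x,\cdot)$ has integral at most $C\dO(x)^{-s}$. The Hardy inequality then becomes a spectral gap for a reversible Markov process with bounded jump rates, and Cheeger's argument \cite{Ch}, in the form given by Lawler and Sokal \cite{LS}, shows that such a gap does not depend on $p$. For Cheeger estimates of Hardy constants on graphs, see \cite{DKP}. To vary $s$, we multiply by a small power of $\dO$, as in \cite{W,L}. To remove the cut-off, we use a discrete convolution. This separation of Whitney scales from larger scales is also the idea behind \cite[Section~3]{EK}.

\subsection{Triebel--Lizorkin and Sobolev energies}

For $0<q<\infty$, let
\[
G^Y_{\theta,q}u(x)=\left(\int_Y\frac{|u(x)-u(y)|^q}{d(x,y)^{\theta q}\,V(x,d(x,y))}\,d\nu(y)\right)^{1/q}.
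\]
The \emph{$(\theta,p,q)$-Hardy inequality in $Y$} is \eqref{eq:hardy} with the double integral replaced by $\int_Y(G^Y_{\theta,q}u)^p\,d\nu$. The method of \cite{EK} is restricted to $q=p$. The results of \cite{LMV,IMV} allow $q\ne p$, and give independence of $q$, but concern capacities and pointwise conditions. The exponent $Q$ and the Haj\l asz--Triebel--Lizorkin seminorm in the next statement are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:TL}
Let $Z$, $\Omega$ and $Y$ be as in Theorem~\ref{thm:main}, and let $0<p<\infty$.
\begin{itemize}
\item[(i)] Let $0<\theta<1$ and $0<q<\infty$ satisfy $\frac1p-\frac1q<\frac\theta Q$. Then $\Omega$ satisfies a $(\theta,p,q)$-Hardy inequality in $Y$ if and only if $\theta p\in H_Y(\Omega)$.
\item[(ii)] Let $0<\theta<1$ and $0<q\le\infty$, or let $\theta=1$ and $q=\infty$. Then there is $C$ with $\|u/\dO^\theta\|_{L^p(\Omega)}\le C\|u\|_{\dot M^\theta_{p,q}}$ for all $u\in\Lip_0(\Omega)$ if and only if $\theta p\in H_Z(\Omega)$.
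\end{itemize}
\end{thm}

In particular, the inequality in (i) self-improves in all three exponents. The restriction on $q$ is sharp, see Example~\ref{ex:q}. Under a Poincar\'e inequality, the same set also governs the classical Hardy inequality.

\begin{thm}\label{thm:classical}
Let $1<s<\infty$, and suppose in addition that $Z$ is complete and supports a $(1,s)$-Poincar\'e inequality. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ satisfies the classical $s$-Hardy inequality;
\item[(ii)] $s\in H_\Omega(\Omega)$;
\item[(iii)] $s\in H_Z(\Omega)$.
\end{itemize}
\end{thm}

So for $\theta p>1$ and any open set $\Omega\subsetneq\R^n$, the global and regional $(\theta,p)$-Hardy inequalities are both equivalent to the classical $\theta p$-Hardy inequality. It was shown in \cite{ILTV} that fatness alone does not give the regional inequality when $\theta p\le1$, and the sufficient conditions in \cite{ILTV,DV} combine fatness with visibility or plumpness. For $\theta p>1$, no such extra condition is needed, see Corollary~\ref{cor:fat}.

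\subsection{Optimality}

Together with Theorem~\ref{thm:main}, the next result lists all possible sets of exponents for the global inequality in $\R^n$.

\begin{thm}\label{thm:class}
Equip $\R^n$ with Lebesgue measure. A set $H\subset(0,\infty)$ equals $H_{\R^n}(\Omega)$ for some non-empty open $\Omega\subsetneq\R^n$ if and only if $H$ is open and contains $(n,\infty)$. The set $\Omega$ can be chosen bounded, and connected if $n\ge2$.
\end{thm}

We also show that the power of $C_0$ in \eqref{eq:radius} is optimal (Example~\ref{ex:radius}), and that doubling cannot be omitted (Example~\ref{ex:doubling}).

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects notation and the known results that we use. In Section~\ref{sec:iso} we study the constant $h_Y(s)$. In Section~\ref{sec:smooth} we relate it to \eqref{eq:hardy} and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:TL} and~\ref{thm:classical} are proved in Section~\ref{sec:energies}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:class}, the examples, and the application to fat complements.

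\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Unless otherwise indicated, $C$ depends only on $C_\nu$ and the exponents involved. In Section~\ref{sec:energies} it may also depend on the constants in \eqref{eq:Q} and in any inequality that is being assumed. We set $\bar p=\max\{1,p\}$.

\subsection{Doubling measures}
Balls are open. The measure $\nu$ is Borel regular, and $0<V(x,2r)\le C_\nu V(x,r)<\infty$ for all $x\in Z$ and $r>0$. We fix any $Q>0$ for which there is $c_Q>0$ with
\begin{equation}\label{eq:Q}
V(y,r)\ge c_Q(r/R)^Q\,V(x,R)\qquad\text{for }y\in B(x,R),\ 0<r\le R.
\end{equation}
Such a $Q$ exists by doubling, and $Q=n$ is allowed in $\R^n$. The centered Hardy--Littlewood maximal operator $M$ is bounded on $L^a(Z)$ for $a>1$.

If $R$ is a Borel function with $R(y)\ge d(x,y)$ for all $y$, then for $t>0$,
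\begin{equation}\label{eq:annulus}
\int_{\{t\le R<2t\}}\frac{d\nu(y)}{V(x,R(y))}\le\frac{V(x,2t)}{V(x,t)}\le C_\nu.
\end{equation}
We use the standard Whitney cover, see \cite[Section~4.1]{HKST}.

\begin{lem}\label{lem:whitney}
There are countably many balls $B_i=B(x_i,r_i)$, with $r_i=\dO(x_i)/8$, such that $\Omega=\bigcup_iB_i$ and $\sum_i\chi_{2B_i}\le C$. There are also $C/r_i$-Lipschitz functions $\varphi_i$ on $Z$ with $0\le\varphi_i\le\chi_{2B_i}$ and $\sum_i\varphi_i=\chi_\Omega$. Here $C$ depends only on $C_\nu$.
\end{lem}

\subsection{Haj\l asz gradients}
Following \cite{KYZ}, a sequence $(g_k)_{k\in\mathbb Z}$ of non-negative measurable functions is a \emph{fractional $\theta$-gradient} of $u$ if
\[
|u(x)-u(y)|\le d(x,y)^\theta(g_k(x)+g_k(y))
\]
whenever $x$ and $y$ lie outside a fixed null set and $2^{-k-1}\le d(x,y)<2^{-k}$. The seminorm $\|u\|_{\dot M^\theta_{p,q}}$ is the infimum of $\|\,\|(g_k)\|_{\ell^q}\|_{L^p(Z)}$ over all such sequences. For $\theta=1$ and $q=\infty$ this is the Haj\l asz--Sobolev seminorm.

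We need Haj\l asz's Sobolev inequality \cite[Theorem~8.7]{Haj}, see also \cite{AGH}. Let $0<r<Q$ and $1/r^*=1/r-1/Q$. If $|v(x)-v(y)|\le d(x,y)(g(x)+g(y))$ for all $x,y\in Z$, then
\begin{equation}\label{eq:sobolev}
\inf_{c\in\R}\left(\fint_{B(x,t)}|v-c|^{r^*}d\nu\right)^{1/r^*}\le Ct\left(\fint_{B(x,2t)}g^r\,d\nu\right)^{1/r},
\end{equation}
with $C$ depending only on $r$, $Q$, $c_Q$ and $C_\nu$.

\subsection{Poincar\'e inequalities and the classical Hardy inequality}
Let $1<s<\infty$, and let $g_u$ denote the minimal $s$-weak upper gradient of $u$, see \cite{HKST}. For Lipschitz $u$, it is bounded a.e.\ by the pointwise Lipschitz constant of $u$. We say that $\Omega$ satisfies the \emph{classical $s$-Hardy inequality} if
\[
\int_\Omega|u|^s\dO^{-s}\,d\nu\le C\int_\Omega g_u^s\,d\nu\qquad\text{for all }u\in\Lip_0(\Omega).
\]
The space $Z$ supports a \emph{$(1,s)$-Poincar\'e inequality} if there are $C,\Lambda\ge1$ such that $\fint_B|u-u_B|\,d\nu\le Ct(\fint_{\Lambda B}g^s\,d\nu)^{1/s}$ for all balls $B$ of radius $t$, all locally integrable $u$, and all upper gradients $g$ of $u$. If $Z$ is also complete, then it supports a $(1,r)$-Poincar\'e inequality for some $1\le r<s$, by Keith and Zhong \cite{KeZ}. By \cite[Theorem~3.2]{HaKo}, the function $g=C(Mg_u^r)^{1/r}$ then satisfies $|u(x)-u(y)|\le d(x,y)(g(x)+g(y))$ outside a null set. Hence, in this case,
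\begin{equation}\label{eq:MN}
\|u\|_{\dot M^1_{s,\infty}}\le C\|g_u\|_{L^s(Z)}=C\|g_u\|_{L^s(\Omega)}\qquad\text{for }u\in\Lip_0(\Omega).
\end{equation}

\section{The isoperimetric constant}\label{sec:iso}

We fix $Y\in\{Z,\Omega\}$ and write $h=h_Y$. Let $\B$ be the space of bounded Borel functions that vanish outside an admissible set. For $s,p>0$, set $dm_s=\dO^{-s}d\nu$ on $\Omega$, and
\[
\E^Y_{s,p}(u)=\int_Y\int_Y|u(x)-u(y)|^pK_s(x,y)\,d\nu(y)\,d\nu(x),\qquad\lambda_p(s)=\inf_u\frac{\E^Y_{s,p}(u)}{\int_\Omega|u|^p\,dm_s}.
\]
The infimum is over all $u\in\B$ that do not vanish a.e. Note that $\int_\Omega|u|^p\,dm_s<\infty$ for $u\in\B$, and that $\E^Y_{s,p}(\chi_A)=2P_s^Y(A)$ for admissible $A$.

\begin{lem}\label{lem:kernel}
Let $\kappa_s=C_\nu/(1-2^{-s})$. For $x\in Z$ and $t>0$,
\begin{gather}
\int_{\{y:\,\rho(x,y)\ge t\}}K_s(x,y)\,d\nu(y)\le\kappa_st^{-s},\label{eq:tail}\\
K_s(x,y)\ge\frac{1}{(1+C_\nu)\,t^s\,V(x,t)}\qquad\text{if }0<\rho(x,y)\le t.\label{eq:lower}
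\end{gather}
In particular, $\int_ZK_s(x,y)\,d\nu(y)\le\kappa_s\dO(x)^{-s}$ for $x\in\Omega$, and
\begin{equation}\label{eq:bounded}
P^Y_s(A)\le\kappa_sm_s(A),\qquad\E^Y_{s,p}(u)\le2^{p+1}\kappa_s\int_\Omega|u|^p\,dm_s
\end{equation}
for admissible $A$ and $u\in\B$.
\end{lem}

\begin{proof}
For \eqref{eq:tail}, apply \eqref{eq:annulus} with $R=\rho(x,\cdot)$ at the scales $2^jt$, $j\ge0$, and sum. For \eqref{eq:lower}, note that $B(y,\rho)\subset B(x,2t)$. The remaining claims follow from $\rho(x,y)\ge\dO(x)$ and the symmetry of $K_s$.
\end{proof}

If $0\le f\in\B$, then $\{f>t\}$ is admissible for each $t>0$. Integrating the inequality $h(s)m_s(\{f>t\})\le P_s^Y(\{f>t\})$ in $t$ gives
\begin{equation}\label{eq:coarea}
h(s)\int_\Omega f\,dm_s\le\int_\Omega\int_Y(f(x)-f(y))_+K_s(x,y)\,d\nu(y)\,d\nu(x).
\end{equation}
We will apply this to $f=|u|^p$. Since $1-a^p\le\bar p(1-a)^r$ for $0\le a\le1$ and $0<r\le1$, we have
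\begin{equation}\label{eq:power}
(|u(x)|^p-|u(y)|^p)_+\le\bar p\,|u(x)|^{p-r}|u(x)-u(y)|^r\qquad\text{if }0<r\le1,\ r<p.
\end{equation}
The following is Cheeger's inequality in our setting.

\begin{prop}\label{prop:cheeger}
If $0<p\le1$, then $\lambda_p(s)=2h(s)$. If $p>1$, then
\[
p^{-p}\kappa_s^{1-p}h(s)^p\le\lambda_p(s)\le2h(s).
\]
\end{prop}

\begin{proof}
Testing with characteristic functions gives $\lambda_p(s)\le2h(s)$. Let $u\in\B$ and $f=|u|^p$. If $p\le1$, then $|f(x)-f(y)|\le|u(x)-u(y)|^p$. By symmetry, the right-hand side of \eqref{eq:coarea} is then at most $\frac12\E^Y_{s,p}(u)$. If $p>1$, then \eqref{eq:coarea}, \eqref{eq:power} with $r=1$, H\"older's inequality and Lemma~\ref{lem:kernel} give
\[
h(s)\int_\Omega|u|^p\,dm_s\le p\left(\kappa_s\int_\Omega|u|^p\,dm_s\right)^{1-1/p}\E^Y_{s,p}(u)^{1/p}.\qedhere
\]
\end{proof}

Next we vary $s$. It is important for \eqref{eq:radius} to do so for each $p$ directly, since passing through Proposition~\ref{prop:cheeger} would lose a power.

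\begin{prop}\label{prop:perturb}
Let $p\ge1$, $s>0$ and $|t-s|\le s/2$. Then
\[
\lambda_p(t)^{1/p}\ge\lambda_p(s)^{1/p}-C|t-s|,
\]
where $C$ depends only on $s$, $p$ and $C_\nu$. In particular, $H_Y(\Omega)$ is open.
\end{prop}

\begin{proof}
Let $v\in\B$ with $\int_\Omega|v|^p\,dm_t=1$, and set $\beta=(s-t)/p$. Let $u=v\dO^\beta$ on $\Omega$ and $u=0$ elsewhere. Then $u\in\B$ and $\int_\Omega|u|^p\,dm_s=1$. Define $e(x,y)=|v(x)|\,|\dO(x)^\beta-\rho(x,y)^\beta|$ for $x\in\Omega$, and $e(x,y)=0$ otherwise. Where $\rho>0$, we have
\[
|u(x)-u(y)|\le\rho^\beta|v(x)-v(y)|+e(x,y)+e(y,x).
\]
Since $\rho^{\beta p}K_s=K_t$, Minkowski's inequality and symmetry give
\begin{equation}\label{eq:mink}
\lambda_p(s)^{1/p}\le\E^Y_{t,p}(v)^{1/p}+2\left(\int_\Omega\int_Ze(x,y)^pK_s(x,y)\,d\nu(y)\,d\nu(x)\right)^{1/p}.
\end{equation}
For $a\ge1$ we have $|1-a^\beta|\le|\beta|a^{|\beta|}\log a$. We use this with $a=\rho(x,y)/\dO(x)$ on the sets where $2^j\le a<2^{j+1}$, $j\ge0$. As $|\beta|p\le s/2$, it follows from \eqref{eq:tail} that
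\begin{align*}
\int_Ze(x,y)^pK_s(x,y)\,d\nu(y)&\le\kappa_s|\beta|^p|v(x)|^p\dO(x)^{\beta p-s}\sum_{j=0}^\infty(j+1)^p2^{(j+1)s/2}2^{-js}\\
&\lesssim|t-s|^p|v(x)|^p\dO(x)^{-t}.
\end{align*}
So the last term of \eqref{eq:mink} is at most $C|t-s|$, and we take the infimum over $v$. Openness follows from the case $p=1$, since $\lambda_1=2h$.
\end{proof}

We end this section with a localized inequality, which will be used in Section~\ref{sec:energies}.

\begin{prop}\label{prop:local}
Let $s\in H_Y(\Omega)$, $0<r\le1$ and $r<p<\infty$. There are $L,C\ge1$, depending only on $s$, $p$, $r$, $C_\nu$ and $h(s)$, such that for all $u\in\B$,
\[
\int_\Omega|u|^p\,dm_s\le C\int_\Omega\left(\frac1{\nu(B_x)}\int_{Y\cap B_x}|u(x)-u(y)|^r\,d\nu(y)\right)^{p/r}dm_s(x),
\]
where $B_x=B(x,L\dO(x))$.
\end{prop}

\begin{proof}
Choose $L\ge1$ with $\kappa_sL^{-s}\le h(s)/2$, and apply \eqref{eq:coarea} to $f=|u|^p$. By \eqref{eq:tail}, the pairs with $\rho(x,y)\ge L\dO(x)$ contribute at most $\frac12h(s)\int_\Omega f\,dm_s$, which we absorb into the left-hand side. For the other pairs, $y\in B_x$ and
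\[
K_s(x,y)\le\frac{\dO(x)^{-s}}{V(x,\dO(x))}\le C\frac{\dO(x)^{-s}}{\nu(B_x)}.
\]
By \eqref{eq:power}, we obtain
\[
\int_\Omega|u|^p\,dm_s\le C\int_\Omega\frac{|u(x)|^{p-r}}{\nu(B_x)}\int_{Y\cap B_x}|u(x)-u(y)|^r\,d\nu(y)\,dm_s(x).
\]
H\"older's inequality with exponents $p/(p-r)$ and $p/r$ finishes the proof.
\end{proof}

\section{Smoothing and proof of Theorem~\ref{thm:main}}\label{sec:smooth}

\subsection{Smoothing at Whitney scales}
For $u\in\B$ and $x\in\Omega$, let
\[
\omega_pu(x)=\left(\fint_{B(x,\dO(x))}|u(x)-u(y)|^p\,d\nu(y)\right)^{1/p}.
\]
The ball here lies in $\Omega$, and $\rho(x,\cdot)\le2\dO(x)$ on it. So by \eqref{eq:lower}, for every $s>0$,
\begin{equation}\label{eq:omega}
\frac{\omega_pu(x)^p}{\dO(x)^s}\lesssim\int_\Omega|u(x)-u(y)|^pK_s(x,y)\,d\nu(y).
\end{equation}
In the discrete convolution below we use values of $u$ instead of averages, which allows $p<1$.

\begin{lem}\label{lem:smooth}
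Let $0<p<\infty$ and $u\in\B$. There is $v\in\Lip_0(\Omega)$ such that for all $x\in\Omega$ and $y\in B(x,\dO(x)/20)$,
\begin{equation}\label{eq:smooth}
|u(x)-v(x)|\lesssim\omega_pu(x),\qquad|v(x)-v(y)|\lesssim\frac{d(x,y)}{\dO(x)}\,\omega_pu(x).
\end{equation}
If $u$ is a characteristic function, then $0\le v\le1$, and the same $v$ works for all $p$.
\end{lem}

\begin{proof}
Let $B_i$ and $\varphi_i$ be as in Lemma~\ref{lem:whitney}. Choose $z_i\in B_i$ so that $c_i=u(z_i)$ satisfies
\[
\fint_{B_i}|c_i-u(y)|^p\,d\nu(y)\le\fint_{B_i}\fint_{B_i}|u(z)-u(y)|^p\,d\nu(y)\,d\nu(z),
\]
and set $v=\sum_ic_i\varphi_i$. For a characteristic function this condition does not involve $p$, and $0\le v\le1$. The balls $B_i$ that meet a given admissible set have radii bounded above and below, and lie in a bounded set. By doubling and bounded overlap, there are finitely many of them. Hence $v\in\Lip_0(\Omega)$.

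Fix $x\in\Omega$, and suppose that $2B_i$ meets $B(x,\dO(x)/20)$. Then $d(x,x_i)<\dO(x_i)/4+\dO(x)/20$, and so
\[
\tfrac34\dO(x)\le\dO(x_i)\le\tfrac75\dO(x),\qquad B_i\subset B(x,\dO(x)).
\]
These two balls have comparable measures. By the choice of $c_i$,
\[
|u(x)-c_i|^p\lesssim\fint_{B_i}\bigl(|u(x)-u(y)|^p+|u(y)-c_i|^p\bigr)\,d\nu(y)\lesssim\fint_{B_i}|u(x)-u(y)|^p\,d\nu(y)\lesssim\omega_pu(x)^p.
\]
Now \eqref{eq:smooth} follows from the identities
\[
v(x)-u(x)=\sum_i(c_i-u(x))\varphi_i(x),\qquad v(x)-v(y)=\sum_i(c_i-u(x))(\varphi_i(x)-\varphi_i(y)),
\]
in which only the boundedly many indices with $x\in2B_i$ or $y\in2B_i$ contribute.
\end{proof}

\begin{lem}\label{lem:energy}
Let $u$, $v$ and $p$ be as in Lemma~\ref{lem:smooth}, and let $s>0$. Then
\begin{equation}\label{eq:error}
\int_\Omega|u-v|^p\,dm_s\lesssim\int_\Omega(\omega_pu)^p\,dm_s\lesssim\E^Y_{s,p}(u).
\end{equation}
If $s=\theta p$ with $0<\theta<1$, then also
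\begin{equation}\label{eq:energy}
\int_Y(G^Y_{\theta,p}v)^p\,d\nu\lesssim\E^Y_{s,p}(u).
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{eq:error} follows from \eqref{eq:smooth} and \eqref{eq:omega}. The left-hand side of \eqref{eq:energy} is the double integral in \eqref{eq:hardy} for the function $v$, and we split it into two parts.

Consider first the pairs with $0<d(x,y)<\dO(x)/20$. Since $p>s$, summing \eqref{eq:annulus} over dyadic scales gives
\[
\int_{\{0<d(x,y)<\dO(x)\}}\frac{d(x,y)^{p-s}}{V(x,d(x,y))}\,d\nu(y)\lesssim\dO(x)^{p-s}.
\]
By \eqref{eq:smooth}, these pairs contribute at most $C\int_\Omega(\omega_pu)^p\,dm_s$, and \eqref{eq:error} applies.

For the other pairs with $x\ne y$, we have $\rho(x,y)\le21d(x,y)$. By \eqref{eq:lower} and doubling, the kernel in \eqref{eq:hardy} is then at most $CK_s(x,y)$. By \eqref{eq:bounded} and \eqref{eq:error}, these pairs contribute at most a constant times
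\[
\E^Y_{s,p}(v)\lesssim\E^Y_{s,p}(u)+\E^Y_{s,p}(u-v)\lesssim\E^Y_{s,p}(u)+\int_\Omega|u-v|^p\,dm_s\lesssim\E^Y_{s,p}(u).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:equiv}
Let $0<\theta<1$, $0<p<\infty$ and $s=\theta p$. If $\lambda_p(s)>0$, then \eqref{eq:hardy} holds with $C_0=\max\{1,1/\lambda_p(s)\}$. Conversely, if \eqref{eq:hardy} holds with constant $C_0\ge1$, then $\lambda_p(s)\ge c_1/C_0$, where $c_1>0$ depends only on $\theta$, $p$ and $C_\nu$.
\end{prop}

\begin{proof}
The first claim holds because $\Lip_0(\Omega)\subset\B$ and $K_s$ is at most the kernel in \eqref{eq:hardy}. For the second, let $u\in\B$, and apply \eqref{eq:hardy} to the function $v$ from Lemma~\ref{lem:smooth}. By Lemma~\ref{lem:energy},
\[
\int_\Omega|u|^p\,dm_s\lesssim\int_\Omega|u-v|^p\,dm_s+C_0\int_Y(G^Y_{\theta,p}v)^p\,d\nu\lesssim C_0\,\E^Y_{s,p}(u).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

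\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $H_Y(\Omega)$ by \eqref{eq:H}. It is open by Proposition~\ref{prop:perturb}. By Propositions~\ref{prop:equiv} and~\ref{prop:cheeger}, the $(\theta,p)$-Hardy inequality in $Y$ is equivalent to $\lambda_p(\theta p)>0$, and hence to $h(\theta p)>0$.

Suppose now that the $(\theta_0,p_0)$-Hardy inequality holds with constant $C_0\ge1$. Let $s_0=\theta_0p_0$ and $a=\max\{1,p_0\}$. The same two propositions give $\lambda_a(s_0)=\lambda_{p_0}(s_0)\ge c_1/C_0$. By Proposition~\ref{prop:perturb}, there is $0<c\le s_0/2$, depending only on $\theta_0$, $p_0$ and $C_\nu$, such that
\[
2h(s)\ge\lambda_a(s)\ge2^{-a}c_1/C_0\qquad\text{whenever }|s-s_0|\le c\,C_0^{-1/a}.
\]
For these $s$ we have $\kappa_s\le\kappa_{s_0/2}$. So Proposition~\ref{prop:cheeger} bounds $\lambda_p(s)$ from below in terms of $p$, $\theta_0$, $p_0$, $C_\nu$ and $C_0$. Proposition~\ref{prop:equiv} now gives the $(\theta,p)$-Hardy inequality for $\theta p=s$.
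\end{proof}

\section{Triebel--Lizorkin and Sobolev energies}\label{sec:energies}

Proposition~\ref{prop:local} gives the sufficiency parts of Theorem~\ref{thm:TL}. For the necessity, we need to bound the energies of a smoothed characteristic function.

\begin{lem}\label{lem:gradient}
Let $s>0$, let $A$ be admissible, and let $v$ be given by Lemma~\ref{lem:smooth} for $u=\chi_A$. There is a Borel function $g\ge0$ with $\int_Zg^s\,d\nu\lesssim P_s^Z(A)$ and
\begin{equation}\label{eq:hajlasz}
|v(x)-v(y)|\le d(x,y)(g(x)+g(y))\qquad\text{for all }x,y\in Z.
\end{equation}
\end{lem}

\begin{proof}
Define $\gamma\ge0$ by
\[
\gamma(x)^s=\int_Z|u(x)-u(z)|K_s(x,z)\,d\nu(z).
\]
Then $\int_Z\gamma^s\,d\nu=2P_s^Z(A)$, and we show that $g=C\gamma$ works. As $u$ takes only the values $0$ and $1$, \eqref{eq:omega} with $p=s$ gives $\omega_su\lesssim\dO\gamma$ on $\Omega$. By \eqref{eq:smooth}, this proves \eqref{eq:hajlasz} when $d(x,y)<\dO(x)/20$. It also shows that $|u-v|\lesssim\dO\gamma$ on $Z$, since $u=v=0$ outside $\Omega$.

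For the other pairs with $x\ne y$, we have $t:=\rho(x,y)\le21d(x,y)$. So it suffices to prove that $|u(x)-u(y)|\lesssim t(\gamma(x)+\gamma(y))$. Assume that $u(x)\ne u(y)$. Every $z\in B(x,t)$ then satisfies
\[
|u(x)-u(z)|+|u(y)-u(z)|=1,\qquad\rho(x,z)\le2t,\qquad\rho(y,z)\le2t.
\]
Integrating over $B(x,t)$ and using \eqref{eq:lower} and doubling, we get $\gamma(x)^s+\gamma(y)^s\gtrsim t^{-s}$, as required.
\end{proof}

The next lemma is an inequality of Gagliardo--Nirenberg type. That such inequalities hold regardless of $q$ is well known in $\R^n$, see Oru's lemma in \cite{BM}.

\begin{lem}\label{lem:GN}
Let $0\le v\le1$ and $g$ satisfy \eqref{eq:hajlasz}, and let $s=\theta p$. For exponents as in parts (i) and (ii) of Theorem~\ref{thm:TL}, respectively,
\[
\int_Z(G^Z_{\theta,q}v)^p\,d\nu\lesssim\int_Zg^s\,d\nu,\qquad\|v\|^p_{\dot M^\theta_{p,q}}\lesssim\int_Zg^s\,d\nu.
\]
\end{lem}

\begin{proof}
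Splitting the sum at $2^k=T$ shows that
\begin{equation}\label{eq:sum}
\sum_{k\in\mathbb Z}2^{ka}\min\{1,2^{-k}T\}^b\lesssim T^a\qquad\text{for }0<a<b,\ T\ge0.
\end{equation}
Since $|v(x)-v(y)|\le1$, the functions $g_k=2^{(k+1)\theta}\min\{1,2^{-k}g\}$ form a fractional $\theta$-gradient of $v$. We have $\|(g_k)\|_{\ell^q}\lesssim g^\theta$, by \eqref{eq:sum} if $q<\infty$, and by $\min\{1,t\}\le t^\theta$ if $q=\infty$. This proves the second inequality.

For the first, the assumption on $q$ reads $1/s-1/Q<1/(\theta q)$. So we can choose $0<r<\min\{s,Q\}$ with $r^*>\theta q$. Let $b=\min\{q,r^*\}>\theta q$ and $\Gamma=g+(Mg^r)^{1/r}$. Fix $B=B(x,t)$. By \eqref{eq:sobolev}, there is $c$ with $(\fint_B|v-c|^{r^*}d\nu)^{1/r^*}\lesssim t\Gamma(x)$. Using also \eqref{eq:hajlasz}, we get
\[
|v(x)-c|^r\lesssim\fint_B|v(x)-v(y)|^r\,d\nu(y)+\fint_B|v-c|^r\,d\nu\lesssim(t\Gamma(x))^r.
\]
As $|v(x)-v(y)|\le1$ and $b\le r^*$, it follows that
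\[
\fint_B|v(x)-v(y)|^q\,d\nu(y)\le\fint_B|v(x)-v(y)|^b\,d\nu(y)\lesssim\min\{1,t\Gamma(x)\}^b.
\]
By doubling and \eqref{eq:sum},
\[
G^Z_{\theta,q}v(x)^q\lesssim\sum_{k\in\mathbb Z}2^{k\theta q}\fint_{B(x,2^{-k})}|v(x)-v(y)|^q\,d\nu(y)\lesssim\Gamma(x)^{\theta q}.
\]
Finally, $\int_Z\Gamma^s\,d\nu\lesssim\int_Zg^s\,d\nu$, because $M$ is bounded on $L^{s/r}(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TL}]
Let $s=\theta p$ and $r=\min\{1,q,p/2\}$.

\emph{Sufficiency.} Let $u\in\Lip_0(\Omega)$, and let $B_x$ be as in Proposition~\ref{prop:local}. In case (i), H\"older's inequality gives
\[
\left(\frac1{\nu(B_x)}\int_{Y\cap B_x}|u(x)-u(y)|^r\,d\nu(y)\right)^{1/r}\le(L\dO(x))^\theta\,G^Y_{\theta,q}u(x),
\]
and Proposition~\ref{prop:local} yields the Hardy inequality. In case (ii), let $(g_k)$ be a fractional $\theta$-gradient of $u$, and let $g=\|(g_k)\|_{\ell^q}$. For a.e.\ $x\in\Omega$,
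\[
\fint_{B_x}|u(x)-u(y)|^r\,d\nu(y)\le(L\dO(x))^{\theta r}\bigl(g(x)^r+Mg^r(x)\bigr).
\]
We conclude by Proposition~\ref{prop:local} with $Y=Z$ and the boundedness of $M$ on $L^{p/r}(Z)$.

\emph{Necessity.} Let $A$ be admissible, and let $v$ be given by Lemma~\ref{lem:smooth} for $u=\chi_A$. By \eqref{eq:error},
\begin{equation}\label{eq:mA}
m_s(A)\lesssim\int_\Omega v^p\,dm_s+P_s^Y(A).
\end{equation}
In case (ii), we take $Y=Z$. The assumed inequality and Lemmas~\ref{lem:GN} and~\ref{lem:gradient} give $\int_\Omega v^p\,dm_s\lesssim P_s^Z(A)$. Hence $h_Z(s)>0$.

In case (i), we may assume that $q\ne p$, by Theorem~\ref{thm:main}. Choose $0<q_1<\infty$ with $1/p-1/q_1<\theta/Q$ such that $q$ lies strictly between $p$ and $q_1$. Write $1/q=(1-\tau)/p+\tau/q_1$ with $0<\tau<1$. By H\"older's inequality,
\[
G^Y_{\theta,q}v\le(G^Y_{\theta,p}v)^{1-\tau}(G^Z_{\theta,q_1}v)^\tau.
\]
By \eqref{eq:energy}, we have $\int_Y(G^Y_{\theta,p}v)^p\,d\nu\lesssim P_s^Y(A)$. By Lemmas~\ref{lem:GN} and~\ref{lem:gradient} and by \eqref{eq:bounded}, we have $\int_Z(G^Z_{\theta,q_1}v)^p\,d\nu\lesssim P^Z_s(A)\lesssim m_s(A)$. Combining \eqref{eq:mA}, the assumed inequality and H\"older's inequality, we obtain
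\[
m_s(A)\lesssim P_s^Y(A)^{1-\tau}m_s(A)^\tau+P_s^Y(A).
\]
Since $m_s(A)<\infty$, this implies $m_s(A)\lesssim P_s^Y(A)$, and so $h_Y(s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Assume (i). Let $u\in\B$, and let $v$ be given by Lemma~\ref{lem:smooth} with $p=s$. By \eqref{eq:smooth}, $g_v\lesssim\omega_su/\dO$ a.e.\ in $\Omega$. So (i) and \eqref{eq:error} give
\[
\int_\Omega|u|^s\,dm_s\lesssim\int_\Omega|u-v|^s\,dm_s+\int_\Omega g_v^s\,d\nu\lesssim\E^\Omega_{s,s}(u).
\]
Taking $u=\chi_A$ proves (ii). Next, (ii) implies (iii) because $P_s^\Omega\le P_s^Z$. Finally, (iii) implies (i) by \eqref{eq:MN} and Theorem~\ref{thm:TL}(ii) with $(\theta,p,q)=(1,s,\infty)$.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

Except in the last example, $Z=\R^n$ with Lebesgue measure $|\cdot|$, so that $K_s$ is a constant multiple of $\rho^{-n-s}$. We write $h=h_{\R^n}$ and $P_s=P_s^{\R^n}$.

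It is known that an isolated boundary part of codimension $s$ obstructs the classical $s$-Hardy inequality, while parts of larger or smaller codimension need not, see \cite{KZ,L2}. We remove from a cube a sequence of Cantor sets whose codimensions are dense in a prescribed set. The point is to obtain estimates that are uniform over the sequence.

\begin{prop}\label{prop:construction}
Let $S$ be a relatively closed subset of $(0,n]$. There is a bounded open set $\Omega\subset\R^n$, connected if $n\ge2$, such that $h(s)=0$ for $s\in S$, and
\[
h(s)\ge c\min\{1,\dist(s,S)\}\qquad\text{for all }s>0.
\]
Here $c>0$ depends only on $n$ and $s$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $D=(0,1)^n$ and $d_D=\dist(\cdot,\R^n\setminus D)$. Let $(\sigma_j)_{j\ge1}$ be a sequence in $S$, possibly with repetitions, which is dense in $S$. If $S=\varnothing$, we take $\Omega=D$ and omit everything indexed by $j$. Let $I_j$ be the closed cube with center $2^{-j}(1,\dots,1)$ and side length $\ell_j=2^{-j}/10$. The cubes $3I_j\subset D$ are disjoint, and $d_D\simeq\ell_j$ on $3I_j$.

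Set $N_{j,k}=2^{n\lfloor k(1-\sigma_j/n)\rfloor}$ for $k\ge0$. Then
\[
N_{j,k+1}/N_{j,k}\in\{1,2^n\},\qquad2^{-n}2^{k(n-\sigma_j)}\le N_{j,k}\le2^{k(n-\sigma_j)}.
\]
Let $\T_{j,0}=\{I_j\}$. If $N_{j,k+1}=2^nN_{j,k}$, let $\T_{j,k+1}$ consist of all closed dyadic children of the cubes in $\T_{j,k}$. Otherwise keep, for each cube, only the child containing the vertex with the smallest coordinates. Thus $\T_{j,k}$ consists of $N_{j,k}$ cubes $I$ of side length $\ell(I)=2^{-k}\ell_j$. Define
\[
F_j=\bigcap_{k\ge0}\bigcup_{I\in\T_{j,k}}I,\qquad\Omega=D\setminus\bigcup_jF_j.
\]
Every cube of $\T_{j,k}$ meets $F_j$. The set $\Omega$ is open, since the sets $F_j$ accumulate only at $0\in\partial D$.

Each $F_j$ is the $n$-fold product of a compact null subset of $\R$. Hence there is a null set $N\subset\R$ such that $\Omega$ contains all slices $\{x\in D:x_i=t\}$ with $1\le i\le n$ and $t\in(0,1)\setminus N$. For $n\ge2$, the union of these slices is connected and dense in $D$. So $\Omega$ is connected.

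\emph{The lower bound.} Let $\eta=\min\{1,\dist(s,S)\}>0$, and let $A$ be admissible. Implicit constants in this step depend only on $n$ and $s$. For $x\in\Omega$, the set $B(x,2d_D(x))\setminus D$ has measure comparable to $d_D(x)^n$, and $\rho(x,\cdot)\le2d_D(x)$ on it. Therefore
\begin{equation}\label{eq:outer}
\int_Ad_D^{-s}\,dx\lesssim P_s(A).
\end{equation}
If $\dO(x)\ne d_D(x)$, then $\dO(x)=\dist(x,F_j)$ for some $j$. If this distance is at least $\ell_j$, then $d_D(x)\lesssim\dO(x)$. Otherwise $2^{-k-1}\ell_j\le\dO(x)<2^{-k}\ell_j$ for some $k\ge0$, and $x\in3I$ for some $I\in\T_{j,k}$. Hence
\begin{equation}\label{eq:split}
m_s(A)\lesssim P_s(A)+\sum_j\Sigma_j,\qquad\Sigma_j=\sum_{k\ge0}\sum_{I\in\T_{j,k}}\ell(I)^{-s}|A\cap3I|.
\end{equation}

Fix $j$, and set
\[
a_I=\frac{|A\cap3I|}{|3I|},\qquad b_k=\frac1{N_{j,k}}\sum_{I\in\T_{j,k}}a_I,\qquad w_k=\ell_j^{n-s}2^{k(s-\sigma_j)}\simeq N_{j,k}(2^{-k}\ell_j)^{n-s}.
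\]
Then $\Sigma_j\simeq\sum_kw_kb_k$, and $b_k=0$ for large $k$ because $A$ is admissible. If $s>\sigma_j$, we use $b_k\le\sum_{i\ge k}|b_{i+1}-b_i|$. If $s<\sigma_j$, we use $b_k\le b_0+\sum_{i<k}|b_{i+1}-b_i|$. In both cases, summing a geometric series with ratio at most $2^{-\eta}$ gives
\begin{equation}\label{eq:1D}
\eta\,\Sigma_j\lesssim w_0b_0+\sum_{k\ge0}w_k|b_{k+1}-b_k|.
\end{equation}
If $J$ is a child of $I$, then $3J\subset3I$, and so
\[
|a_I-a_J|\lesssim\ell(I)^{-2n}\int_{3I}\int_{3I}|\chi_A(x)-\chi_A(y)|\,dy\,dx.
\]
All cubes of $\T_{j,k}$ have the same number of children in $\T_{j,k+1}$. It follows that
\begin{equation}\label{eq:increments}
w_k|b_{k+1}-b_k|\lesssim\sum_{I\in\T_{j,k}}\ell(I)^{-n-s}\int_{3I}\int_{3I}|\chi_A(x)-\chi_A(y)|\,dy\,dx.
\end{equation}

We now sum over $k$ and $j$. Given $x\ne y$, the cubes $I$ with $x,y\in3I$ all come from a single $j$. There are at most $4^n$ of them for each $k$, and they satisfy $\rho(x,y)\le3\sqrt n\,\ell(I)$. So the sum of $\ell(I)^{-n-s}$ over these cubes is at most $CK_s(x,y)$, and the terms \eqref{eq:increments} add up to at most $CP_s(A)$. The terms $w_0b_0\simeq\ell_j^{-s}|A\cap3I_j|$ add up to at most $CP_s(A)$ by \eqref{eq:outer}. By \eqref{eq:split} and \eqref{eq:1D}, we conclude that $\eta\,m_s(A)\lesssim P_s(A)$.

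\emph{Failure on $S$.} Since $H_{\R^n}(\Omega)$ is open, it suffices to show that $h(\sigma)=0$ for each $\sigma=\sigma_j$. Constants may now depend on $j$. Let $t_0=\ell_j/2$ and $U_t=\{x:\dist(x,F_j)<t\}$. On $U_{t_0}$ we have $\dO=\dist(\cdot,F_j)$. Comparing $U_t$ with the cubes of $\T_{j,k}$ for $2^{-k}\ell_j\simeq t$ shows that $|U_t|\simeq t^\sigma$ for $0<t\le t_0$. The sets $A_t=U_{t_0}\setminus U_t$ are admissible, and since $|F_j|=0$,
\[
\lim_{t\to0}m_\sigma(A_t)=\int_{U_{t_0}\setminus F_j}\dO^{-\sigma}\,dx\ge\sigma\int_0^{t_0}|U_t|\,t^{-\sigma-1}\,dt=\infty.
\]
Let $x\in A_t$. If $y\in U_t$, then $\rho(x,y)\ge\dO(x)\ge t$. If $y\notin U_{t_0}$, then $2\rho(x,y)\ge|x-y|+\dO(x)\ge t_0$. So \eqref{eq:tail} gives
\[
P_\sigma(A_t)\le\kappa_\sigma t^{-\sigma}|U_t|+\kappa_\sigma(t_0/2)^{-\sigma}|U_{t_0}|,
\]
which stays bounded as $t\to0$. Hence $h(\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
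For $s>n$, every open set $\Omega\subsetneq\R^n$ satisfies the classical $s$-Hardy inequality \cite{Lewis}. By Theorems~\ref{thm:main} and~\ref{thm:classical}, the set $H_{\R^n}(\Omega)$ is open and contains $(n,\infty)$. For the converse, apply Proposition~\ref{prop:construction} with $S=(0,\infty)\setminus H$.
\end{proof}

\begin{example}\label{ex:radius}
The power of $C_0$ in \eqref{eq:radius} is optimal for every $(\theta_0,p_0)$. Let $s_0=\theta_0p_0$, $n\ge s_0$ and $0<\eta<\min\{1,s_0\}$, and apply Proposition~\ref{prop:construction} with $S=\{s_0-\eta\}$. Then $h(s_0)\ge c\eta$. By Propositions~\ref{prop:cheeger} and~\ref{prop:equiv}, the global $(\theta_0,p_0)$-Hardy inequality holds with $C_0=C\eta^{-\max\{1,p_0\}}$, where $C$ is independent of $\eta$. The inequality fails when $\theta p=s_0-\eta$, and $\eta$ is a fixed multiple of $C_0^{-1/\max\{1,p_0\}}$.
\end{example}

\begin{example}\label{ex:q}
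The restriction on $q$ in Theorem~\ref{thm:TL}(i) is sharp. If $0\ne u\in\Lip_0(\Omega)$, then $G^{\R^n}_{\theta,q}u(x)\ge c(u)|x|^{-\theta-n/q}$ for large $|x|$. So the global energy of $u$ is infinite when $1/p-1/q\ge\theta/n$. The $(\theta,p,q)$-Hardy inequality then holds trivially, whether or not $\theta p\in H_{\R^n}(\Omega)$.
\end{example}

For $1<p<\infty$ and $0<\alpha p<n$, a closed set $E\subset\R^n$ is \emph{$(\alpha,p)$-uniformly fat} if the Riesz $(\alpha,p)$-capacity of $E\cap B(x,t)$ is at least $ct^{n-\alpha p}$ for all $x\in E$ and $t>0$.

\begin{cor}\label{cor:fat}
Let $0<\theta<1$ and $1<\theta p<n$. If $\R^n\setminus\Omega$ is $(\theta,p)$-uniformly fat, then $\Omega$ satisfies the regional $(\theta,p)$-Hardy inequality.
\end{cor}

\begin{proof}
By \cite[Section~3]{ILTV}, a complement $E=\R^n\setminus\Omega$ is $(\alpha,p)$-uniformly fat if and only if there are $c>0$ and $n-\alpha p<a\le n$ with $\mathcal H^a_\infty(E\cap B(x,t))\ge ct^a$ for all $x\in E$ and $t>0$. This condition involves only the product $\alpha p$, so our $E$ is $(1,\theta p)$-uniformly fat. By \cite{Lewis}, $\Omega$ satisfies the classical $\theta p$-Hardy inequality. Theorems~\ref{thm:classical} and~\ref{thm:main} give the claim.
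\end{proof}

The threshold $\theta p>1$ cannot be lowered. A cube has a uniformly fat complement, and it satisfies every global inequality by the case $S=\varnothing$ above. However, the regional inequality fails on it for $\theta p\le1$ \cite{Dyda}.

\begin{example}\label{ex:doubling}
Without doubling, self-improvement can fail even on a compact subset of $\R$. Fix $s_0>0$. Let $R_j=4^{j+1}$ for even $j\ge0$, and $R_j=4$ for odd $j$. Set $x_0=1$ and $x_{j+1}=x_j/R_j$, and define
\[
Z=\{0\}\cup\{x_j:j\ge0\},\qquad\Omega=Z\setminus\{0,1\},\qquad\nu=\sum_{j\ge0}\nu_j\delta_{x_j},\qquad\nu_j=\frac{x_j^{s_0}}{j!}.
\]
All balls have positive and finite measure. Moreover, $\dO(x_j)=x_j$ for $j\ge1$, $\nu_j/\nu_{j+1}=(j+1)R_j^{s_0}$, and $\sum_{k\ge j}\nu_k\lesssim\nu_j$. We claim that the global $(\theta,p)$-Hardy inequality holds if $\theta p=s_0$, and fails if $\theta p>s_0$.

Let $\theta p=s_0$ and $u\in\Lip_0(\Omega)$, and write $u_j=u(x_j)$. Since $V(x_{j+1},x_j-x_{j+1})\lesssim\nu_{j+1}$, the pair $(x_{j+1},x_j)$ contributes at least $c|u_{j+1}-u_j|^p/j!$ to the double integral in \eqref{eq:hardy}. As $u_0=0$, we have $|u_k|^p\le\sum_{j<k}2^{p(k-j)}|u_{j+1}-u_j|^p$. Using $k!\ge j!\,(k-j)!$, we obtain
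\[
\int_\Omega\frac{|u|^p}{\dO^{s_0}}\,d\nu=\sum_{k\ge1}\frac{|u_k|^p}{k!}\le e^{2^p}\sum_{j\ge0}\frac{|u_{j+1}-u_j|^p}{j!},
\]
which proves \eqref{eq:hardy}.

Now let $s=\theta p>s_0$, let $b$ be odd, and let $u$ be the characteristic function of $\{x_b,x_{b+1}\}$. The left-hand side of \eqref{eq:hardy} is at least $W=x_b^{-s}\nu_b$. For $j<k$, the balls of radius $x_j-x_k$ centered at $x_j$ and at $x_k$ both have measure at least $\nu_{j+1}$. So the pairs $(x_j,x_k)$ and $(x_k,x_j)$ contribute at most $Cx_j^{-s}\nu_j\nu_k/\nu_{j+1}$ to the double integral. For $j<b$ we have $x_j^{-s}\le4^{-bs}x_b^{-s}$ and $\nu_j/\nu_{j+1}\le b\,4^{bs_0}$. Hence the terms with $j<b$ and $k\in\{b,b+1\}$ add up to at most $Cb^24^{-b(s-s_0)}W$. The terms with $j\in\{b,b+1\}$ and $k\ge b+2$ add up to at most
\[
Cx_b^{-s}\left(\frac{\nu_b\nu_{b+2}}{\nu_{b+1}}+\nu_{b+1}\right)\le\frac{CW}{b}.
\]
No other terms contribute. Letting $b\to\infty$ shows that \eqref{eq:hardy} fails.
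\end{example}

\end{document}
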